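\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[SEMIDEFINITE REPRESENTABILITY]
{SEMIDEFINITE REPRESENTABILITY OF CONVEXITY AND OF NONNEGATIVE ISOTROPIC CURVATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex set is called a \textit{spectrahedral shadow} if it is a linear
image of the solution set of a linear matrix inequality. These are the sets
that semidefinite programming can describe exactly. The usual semidefinite
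test for convexity of a polynomial is sos-convexity, and it is known in
which degrees and dimensions this test is complete.

We show that whenever it is incomplete, so is every other semidefinite test.
The convex forms of even degree $d$ in $n\geq 2$ variables form a
spectrahedral shadow if and only if $n=2$, $d=2$ or $(n,d)=(3,4)$. We obtain
the analogous classification for polynomials, and we prove that the
sos-convex polynomials form the largest affinely invariant spectrahedral
shadow of convex polynomials. We also show that the curvature operators with
nonnegative isotropic curvature in dimension $n\geq 4$ form a spectrahedral
shadow if and only if $n=4$.
\end{abstract}
\maketitle

\section{Introduction}

Many convex cones in algebra and geometry are defined by infinitely many
linear inequalities. One would like to replace these by a single linear
matrix inequality, possibly in additional variables. If this can be done,
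the cone is called a \textit{spectrahedral shadow}, or briefly a
\textit{shadow}. Scheiderer \cite{s} found the first convex semi-algebraic
sets that are not shadows. He showed that the nonnegative forms of given
degree and number of variables form a shadow only in Hilbert's cases, where
they are all sums of squares. Results of the same kind have since been
proved for separable states \cite{f}, for curvature operators with
nonnegative sectional curvature \cite{bkm} and for copositive matrices
\cite{bkt}.

Our first subject is convexity. A polynomial $f\in\R[x_1,\ldots,x_n]$ is
convex if and only if its \textit{Hessian form}
$$H_f(x,y):=\sum_{i,j=1}^n \partial_i\partial_jf(x)\,y_iy_j$$
is nonnegative. Following Helton and Nie \cite{hn}, one calls $f$
\textit{sos-convex} if $H_f$ is a sum of squares of polynomials. This
condition can be checked by a semidefinite program. Ahmadi and Parrilo
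\cite{ap} determined the degrees and dimensions in which it is equivalent to
convexity. The case of ternary quartic forms is joint work with Blekherman
\cite{abp}.

These results concern one particular test. They leave open whether some
other semidefinite program describes convexity in the remaining cases. The
NP-hardness theorem from \cite{aopt} does not decide this either, since we
fix the degree and the number of variables and allow programs of any size.
For forms in many variables a negative answer follows from Scheiderer's
method and the existence of convex forms that are not sums of squares
\cite{b}. That argument cannot give the full answer. For example, every
convex quaternary quartic is a sum of squares \cite{e}, and so is each of
its second directional derivatives.

We answer the question in all degrees and dimensions (Theorem \ref{main}).
The cone of convex polynomials, and likewise the cone of convex forms, is a
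shadow only if all of its members are sos-convex. Behind this lies an
optimality property of sos-convexity. A shadow of convex polynomials can
contain all affine transforms of $f$ only if $f$ is sos-convex (Theorem
\ref{opt}). The proof builds on the method of \cite{s} and \cite{f}. The
additional point is a weighted grading, chosen so that one affine
substitution magnifies the point $x$ and the direction $y$ at the same time
(Sections \ref{limits} and \ref{char}). Section \ref{appl} contains
applications to convexity on a domain and to degree bounds.

Our second subject is nonnegative isotropic curvature. This condition was
introduced by Micallef and Moore \cite{mm}, and it is central to the proof
of the differentiable sphere theorem \cite{bs}. In dimension four it is a
linear matrix inequality in the curvature operator. In Section \ref{curv} we
show that in every higher dimension it has no semidefinite description, even
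with additional variables. This is the counterpart of the theorem of
Bettiol, Kummer and Mendes \cite{bkm} on sectional curvature.

\section{Notations and Preliminaries}

A \textit{spectrahedron} is a set $\{w\in\R^k\mid M(w)\succeq 0\}$, where
$M$ is an affine map into a space of real symmetric matrices. A
\textit{shadow} is the image of a spectrahedron under an affine map to a
finite dimensional real vector space. Affine images and preimages of shadows
are shadows, and so are finite intersections and Minkowski sums. We write
$\overline K$ for the closure of a set $K$.

Let $U$ be a finite dimensional space of real functions on some set, and let
$u=(u_1,\ldots,u_r)^T$ be a basis. The sums of squares of elements of $U$
form the cone
$$\textstyle\sum U^2=\{u^TAu\mid A\succeq 0\}.$$
It is a shadow in the span of the products $u_iu_j$. We will use twice that
\begin{equation}\label{nocancel}
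A\succeq0 \mbox{ and } u^TAu=0 \quad\Longrightarrow\quad A=0.
\end{equation}
Indeed, the assumptions give $A^{1/2}u=0$, and the $u_i$ are linearly
independent. By \eqref{nocancel}, the image of the compact set
$\{A\succeq 0\mid \tr A=1\}$ does not contain $0$. Hence $\sum U^2$ is
closed.

The polynomials of degree at most $d$ in $x=(x_1,\ldots,x_n)$ form the space
$\R[x]_d$. Let $\mathcal C_{n,d}\subseteq\R[x]_d$ be the cone of convex
polynomials, and let $\mathcal F_{n,d}$ be the cone of convex forms of
degree $d$ in $n$ variables. The sos-convex members of either cone form a
shadow, because $f\mapsto H_f$ is linear and the squares in a representation
of $H_f$ have bounded degree. We need the following known results.

\begin{theorem}[{\cite[Section 5]{ap}, \cite{abp}}]\label{gap}
Let $d\geq 2$ be even.
\begin{enumerate}
\item All members of $\mathcal C_{n,d}$ are sos-convex if and only if $n=1$,
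$d=2$ or $(n,d)=(2,4)$.
\item If $n=2$, $d=2$ or $(n,d)=(3,4)$, then all members of
$\mathcal F_{n,d}$ are sos-convex.
\item For $(n,d)=(3,6)$ and for $(n,d)=(4,4)$ there is some
$F\in\mathcal F_{n,d}$ such that $F(x_1,\ldots,x_{n-1},1)$ is not
sos-convex.
\end{enumerate}
\end{theorem}

For (3), the two minimal counterexamples in \cite{ap} are explicit convex
forms, each of which is shown there to have a restriction to an affine
hyperplane that is not sos-convex. These hyperplanes do not contain the
origin, so a linear change of coordinates turns them into $\{x_n=1\}$.

The next proposition is a version of the factorization theorems in
\cite{gpt} and \cite[Section 3]{s}. The formulation with semi-algebraic
functions is due to Fawzi \cite{f}. We give the short proof for the reader's
convenience.

\begin{proposition}\label{factor}
Let $\Omega\subseteq\R^m$ be open and semi-algebraic. Let $K$ be a shadow in
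a finite dimensional space of polynomials on $\R^m$, and suppose that all
members of $K$ are nonnegative on $\Omega$. Then there are a dense open set
$\Omega'\subseteq\Omega$ and a finite dimensional space $U$ of analytic
functions on $\Omega'$, such that
$$\textstyle G|_{\Omega'}\in\sum U^2\quad\mbox{for all } G\in\overline K.$$
\end{proposition}

\begin{proof}
Assume $K\neq\emptyset$ and write $K=\pi(S)$, with $\pi$ affine and
$S=\{w\mid M(w)\succeq0\}$. After passing to the affine hull, $S$ has an
interior point $w_0$. Let $v\in\ker M(w_0)$. The affine function $v^TM(w)v$
has a local minimum with value $0$ at $w_0$, so it vanishes identically.
Thus $M(w)v=0$ on $S$, and hence for all $w$. Splitting off this common
kernel, we can assume $M(w_0)\succ0$.

For $p\in\Omega$ the affine function $w\mapsto\pi(w)(p)$ is nonnegative on
$S$. By semidefinite duality there are a square matrix $B(p)$ and a number
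$c(p)$ with
$$\pi(w)(p)=c(p)^2+\tr\left(B(p)^TM(w)B(p)\right)\quad\mbox{for all }w.$$
This condition on $(p,B,c)$ is semi-algebraic, so we can choose $B$ and $c$
as semi-algebraic functions of $p$. Such functions are analytic on a dense
open subset $\Omega'$ of $\Omega$; see \cite{bcr}. Let $U$ be spanned by $c$
and the entries of $B$. For $w\in S$, the trace above is the sum of the
squared entries of $M(w)^{1/2}B(p)$. This proves the claim for $G\in K$. It
extends to $\overline K$ since $\sum U^2$ is closed.
\end{proof}

We will also use the following elementary fact.

\begin{lemma}\label{compact}
Let $\varphi,\psi$ be continuous functions on a compact space. If
$\psi\geq0$ and $\varphi>0$ on $\{\psi=0\}$, then $\varphi+\gamma\psi>0$
everywhere, for all large $\gamma$.
\end{lemma}

\begin{proof}
The open sets $\{\varphi+\gamma\psi>0\}$ increase with $\gamma$ and cover
the space.
\end{proof}

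\section{Weighted Gradings and Magnifications}\label{limits}

Let $z=(z_1,\ldots,z_m)$ be a vector of positive integers. We grade
polynomials and power series in $\xi=(\xi_1,\ldots,\xi_m)$ by giving $\xi_i$
the degree $z_i$. The associated dilations are
$$\delta_\ep(\xi):=(\ep^{z_1}\xi_1,\ldots,\ep^{z_m}\xi_m),\qquad \ep>0.$$
If $u\neq0$ is a convergent power series, we denote its nonzero homogeneous
part of lowest degree by $u^{\min}$, and this degree by $o(u)$. Then
\begin{equation}\label{lowest}
\lim_{\ep\to0}\ep^{-o(u)}u(\delta_\ep\xi)=u^{\min}(\xi)
\quad\mbox{for all }\xi\in\R^m.
\end{equation}

\begin{lemma}\label{basis}
Every finite dimensional space $U$ of convergent power series has a basis
$u_1,\ldots,u_r$ for which $u_1^{\min},\ldots,u_r^{\min}$ are linearly
independent.
\end{lemma}

\begin{proof}
Let $U_j$ consist of the elements of $U$ without terms of degree less than
$j$. Then $U_0=U$, and $U_j=\{0\}$ for large $j$. Taking the part of degree
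$j$ embeds $U_j/U_{j+1}$ into the homogeneous polynomials of degree $j$. So
it suffices to lift a basis of each of these quotients to $U$.
\end{proof}

\begin{definition}
Let $K$ be a subset of a finite dimensional space of polynomials on $\R^m$,
and let $p\in\R^m$. A polynomial $F$ is a \textit{magnification of $K$ at
$p$}, if there are a grading $z$ and a polynomial map
$\tau\colon\R^m\to\R^m$ with $\tau(0)=p$, such that for arbitrarily small
$\ep>0$ we can write
$$F=c_\ep\cdot G_\ep\circ\tau\circ\delta_\ep
\quad\mbox{with }c_\ep>0\mbox{ and }G_\ep\in\overline K.$$
\end{definition}

\begin{theorem}\label{crit}
Let $K$, $\Omega$ and $\Omega'$ be as in Proposition \ref{factor}. Then
every magnification of $K$ at a point of $\Omega'$ is a sum of squares of
polynomials.
\end{theorem}

\begin{proof}
Let $F$ be a magnification at $p\in\Omega'$. Choose an open ball $W$ around
$0$ with $\tau(W)\subseteq\Omega'$. With $U$ from Proposition \ref{factor},
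the functions $u\circ\tau$ for $u\in U$ form a finite dimensional space of
analytic functions on $W$. We identify them with their Taylor series at $0$,
and take a basis $u_1,\ldots,u_r$ as in Lemma \ref{basis}. Put
$$v_\ep(\xi):=\left(\ep^{-o(u_j)}u_j(\delta_\ep\xi)\right)_{j=1}^r,
\qquad v:=\left(u_j^{\min}\right)_{j=1}^r.$$
Each $G_\ep$ lies in $\sum U^2$ on $\Omega'$. So for a sequence $\ep\to 0$
there are matrices $A_\ep\succeq0$ with
\begin{equation}\label{gram}
F(\xi)=v_\ep(\xi)^TA_\ep v_\ep(\xi)\quad\mbox{whenever }\delta_\ep\xi\in W.
\end{equation}
For each fixed $\xi$ this applies to all small $\ep$ in the sequence, and
$v_\ep(\xi)\to v(\xi)$ by \eqref{lowest}.

Suppose that $\tr A_\ep\to\infty$ along a subsequence. We divide
\eqref{gram} by $\tr A_\ep$ and pass to a further subsequence. In the limit
we get $v^TAv=0$ for some $A\succeq0$ of trace $1$. This contradicts
\eqref{nocancel}, as the entries of $v$ are linearly independent. So the
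$A_\ep$ are bounded, and a subsequence converges to some $A\succeq 0$. Then
$F=v^TAv$ is a sum of squares of polynomials.
\end{proof}

For $z=(1,\ldots,1)$ and translations $\tau$, this is essentially the
criterion from \cite{s}; compare \cite[Theorem 2.14]{bkm}. We record one
consequence of that case for use in Section \ref{curv}. Let $\mathcal T$ be
the space of real trigonometric polynomials
$$g(\varphi,\psi)=\sum_{|j|,|k|\leq2}c_{jk}e^{i(j\varphi+k\psi)}.$$

\begin{corollary}\label{trig}
No shadow in $\mathcal T$ consists of nonnegative functions and contains all
strictly positive elements of $\mathcal T$.
\end{corollary}

\begin{proof}
The map $g\mapsto(1+s^2)^2(1+t^2)^2g(2\arctan s,2\arctan t)$ identifies
$\mathcal T$ with the space of polynomials of degree at most $4$ in each of
$s$ and $t$. It also identifies the two cones of nonnegative elements. So a
shadow as in the statement would give a shadow $K$ whose closure is the cone
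of all nonnegative polynomials in that space. This cone contains the Motzkin
polynomial $F=s^4t^2+s^2t^4-3s^2t^2+1$, and it contains
$G_\ep(\xi)=F((\xi-p)/\ep)$ for all $p\in\R^2$ and $\ep>0$. Hence $F$ is a
magnification of $K$ at every point. But $F$ is not a sum of squares.
\end{proof}

\section{A Characterization of Sos-Convexity}\label{char}

We now apply Theorem \ref{crit} to Hessian forms. An ordinary dilation of
$\R^n$ fixes every direction $y$, so it only gives information about each
second directional derivative separately. We therefore use different weights
for the coordinates.

\begin{theorem}\label{opt}
Let $K\subseteq\R[x]_d$ be a shadow whose members are all convex on a fixed
open ball $D\subseteq\R^n$. Let $f\in\R[x]_d$, and suppose that
$f\circ T\in\overline K$ for every invertible affine map $T$ of $\R^n$. Then
$f$ is sos-convex.
\end{theorem}

\begin{proof}
Write $x=(x_1,x')$ and $y=(y_1,y')$. For $g\in\R[x]_d$ put
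$$h_g(x,y'):=H_g(x,(1,y')).$$
The set $K':=\{h_g\mid g\in K\}$ is a shadow of polynomials that are
nonnegative on $\Omega:=D\times\R^{n-1}$. Its closure contains $h_g$ for all
$g\in\overline K$. We claim that $h_f$ is a magnification of $K'$ at every
point $(a,b)\in\Omega$.

Give $x_1$ the degree $1$, the entries of $x'$ the degree $2$, and the
entries of $y'$ the degree $1$. Consider the invertible linear maps
$$E_\ep(x):=(\ep x_1,\ep^2x'),\qquad L(x):=(x_1,x'+x_1b).$$
The dilations of our grading are $\delta_\ep(x,y')=(E_\ep x,\ep y')$. Define
$$\tau(x,y'):=(a+Lx,\,b+y'),\qquad T_\ep(x):=a+LE_\ep x,\qquad
g_\ep:=f\circ T_\ep^{-1}.$$
Then $\tau(0)=(a,b)$ and $g_\ep\in\overline K$. As $f=g_\ep\circ T_\ep$, the
chain rule gives
$$H_f(x,y)=H_{g_\ep}(T_\ep x,LE_\ep y).$$
Now $LE_\ep(1,y')=\ep\,(1,b+\ep y')$, and Hessian forms are quadratic in the
direction. Therefore
$$h_f=\ep^2\cdot h_{g_\ep}\circ\tau\circ\delta_\ep,$$
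which proves the claim.

By Theorem \ref{crit} we have $h_f=\sum_jq_j^2$ with $q_j\in\R[x,y']$. The
parts of highest degree in $y'$ cannot cancel in this sum, so each $q_j$ has
degree at most $1$ in $y'$. Homogenizing with $y_1$, we obtain $H_f$ as a
sum of squares.
\end{proof}

By the chain rule, sos-convexity is preserved under affine substitutions. So
we get the following description, which does not mention sums of squares.

\begin{corollary}
Among the shadows in $\mathcal C_{n,d}$ that are invariant under all
invertible affine substitutions there is a largest one. It is the cone of
sos-convex polynomials of degree at most $d$.
\end{corollary}

\begin{remark}
The proof shows where a given test fails. Let $K\subseteq\mathcal C_{n,d}$
be a shadow, and let $f$ be convex but not sos-convex. For all $(a,b)$ in a
dense open subset of $\R^n\times\R^{n-1}$, the convex polynomial
$f\circ T_\ep^{-1}$ lies outside $\overline K$ once $\ep$ is small enough.
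\end{remark}

\section{Convex Polynomials and Convex Forms}

To treat forms, we need examples as in Theorem \ref{gap}(3) in all higher
degrees. We use the double integration construction of Ahmadi and Parrilo
\cite{ap}.

\begin{lemma}\label{high}
For every even $d\geq8$ there is some $F\in\mathcal F_{3,d}$ such that
$F(x_1,x_2,1)$ is not sos-convex.
\end{lemma}

\begin{proof}
Put $e=d-2$ and $x'=(x_2,x_3)$. Since $e\geq 6$, there is a nonnegative
ternary form $m$ of degree $e$ that is not a sum of squares, by Hilbert's
theorem. The sums of squares form a closed cone. So we can add a small
multiple of $\|x\|^e$ and assume that $m$ is positive definite. After a
rotation and a scaling, the minimum of $m$ on the unit sphere is $1$, and it
is attained at $(1,0,0)$. Then $m(1,x')\geq(1+\|x'\|^2)^{e/2}$, with
equality at $x'=0$. Hence
$$m=x_1^e+x_1^{e-2}q(x')+(\mbox{terms of degree}\geq3\mbox{ in }x'),$$
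with a positive definite quadratic form $q$. Integrating each monomial twice
with respect to $x_1$, we get a form
$$F_0=\frac{x_1^{e+2}}{(e+1)(e+2)}+\frac{x_1^eq(x')}{(e-1)e}
+(\mbox{terms of degree}\geq3\mbox{ in }x')$$
with $\partial_1^2F_0=m$. Its Hessian matrix at $(\pm1,0,0)$ is positive
definite.

Let $F_1=\|x'\|^d$, and let $x,y$ be unit vectors. We have
$H_{F_1}(x,y)\geq0$, with equality only if $x'=0$ or $y'=0$. In the first
case $H_{F_0}(x,y)>0$ by the above, and in the second case
$H_{F_0}(x,y)=m(x)>0$. By Lemma \ref{compact}, the form $F=F_0+\gamma F_1$
is convex for large $\gamma$. Finally
$\partial_1^2F(x_1,x_2,1)=m(x_1,x_2,1)$ is not a sum of squares, so
$F(x_1,x_2,1)$ is not sos-convex.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{main}
Let $d\geq2$ be even.
\begin{enumerate}
\item The cone $\mathcal C_{n,d}$ of convex polynomials is a shadow if and
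only if $n=1$, $d=2$ or $(n,d)=(2,4)$.
\item For $n\geq 2$, the cone $\mathcal F_{n,d}$ of convex forms is a shadow
if and only if $n=2$, $d=2$ or $(n,d)=(3,4)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the listed cases convexity and sos-convexity agree, by Theorem \ref{gap}.
So the cones are shadows.

If $\mathcal C_{n,d}$ is a shadow, then Theorem \ref{opt} with
$K=\mathcal C_{n,d}$ shows that all of its members are sos-convex. So (1)
follows from Theorem \ref{gap}(1).

Now suppose that $\mathcal F_{n,d}$ is a shadow. Then so is its linear image
$$K:=\{F(x_1,\ldots,x_{n-1},1)\mid F\in\mathcal F_{n,d}\}
\subseteq\mathcal C_{n-1,d}.$$
Every invertible affine map of the hyperplane $\{x_n=1\}$ extends to a
linear automorphism of $\R^n$, and these preserve $\mathcal F_{n,d}$. So $K$
is affinely invariant, and all of its members are sos-convex by Theorem
\ref{opt}. In view of Theorem \ref{gap}(3) and Lemma \ref{high}, this
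excludes $(n,d)=(4,4)$ and all pairs $(3,d)$ with $d\geq6$. For $k\leq n$,
the cone $\mathcal F_{k,d}$ is the intersection of $\mathcal F_{n,d}$ with a
linear subspace. This excludes all remaining pairs outside the list.
\end{proof}

\section{Examples and Applications}\label{appl}

Convexity is often required only on a box or a ball. Since Theorem \ref{opt}
is local, it covers this situation as well.

\begin{corollary}\label{domain}
Let $S\subseteq\R^n$ be a convex set with nonempty interior. Assume that
$n=2$ and $d\geq6$, or that $n\geq3$ and $d\geq4$. Then the polynomials in
$\R[x]_d$ that are convex on $S$ do not form a shadow.
\end{corollary}

\begin{proof}
They are convex on a fixed ball in $S$, and they include all of
$\mathcal C_{n,d}$. By Theorem \ref{gap}(1), that cone has a member which is
not sos-convex. Now apply Theorem \ref{opt}.
\end{proof}

For example, let $S$ be a full dimensional polyhedron in $\R^n$ with
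$n\geq3$. Write $S$ as the sum of a polytope and a finitely generated cone.
For $d\leq3$ the Hessian matrix is affine in $x$. It is positive
semidefinite on $S$ if and only if it is so at the vertices of the polytope,
and its linear part is so at the generators of the cone. Hence the
polynomials in $\R[x]_d$ that are convex on $S$ form a shadow if and only if
$d\leq3$. For polygons in the plane, our results do not decide the degrees
$4$ and $5$.

One can strengthen the sos-convexity test by allowing multipliers and
weighted sums of squares. The next result says that no finite stage of such
a method is complete. For nonnegativity and finitely many multipliers, the
analogous statement is due to Reznick \cite{r}.

\begin{corollary}
Let $n$ and $d$ be as in Corollary \ref{domain}. Let
$g_1,\ldots,g_r\in\R[x]$ be nonnegative on a common open ball, and put
$g_0=1$. Let $q_1,\ldots,q_s\in\R[x,y]$ be nonzero and nonnegative, and let
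$N\in\N$. Then there is some $f\in\R[x]_d$ with everywhere positive definite
Hessian matrix, such that no $q_jH_f$ can be written as
$\sum_{i=0}^r\sigma_ig_i$ with sums of squares $\sigma_i\in\R[x,y]$ of
degree at most $N$.
\end{corollary}

\begin{proof}
Let $K_j$ be the cone of all $f\in\R[x]_d$ for which $q_jH_f$ has such a
representation. It is a shadow. Its members are convex on the given ball,
since $q_j>0$ on a dense set. Both properties pass to $K=K_1+\cdots+K_s$. If
the claim were false, $K$ would contain $f+\ep\|x\|^2$ for all
$f\in\mathcal C_{n,d}$ and $\ep>0$. Then
$\mathcal C_{n,d}\subseteq\overline K$, which contradicts Theorems \ref{opt}
and \ref{gap}(1).
\end{proof}

\section{Shadows and Nonnegative Isotropic Curvature}\label{curv}

Let $n\geq4$. For a real symmetric bilinear form $R$ on $\Lambda^2\R^n$
write $R_{ijkl}=R(e_i\wedge e_j,e_k\wedge e_l)$. We call $R$ a
\textit{curvature operator} if it satisfies the Bianchi identities
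$$R_{ijkl}+R_{iklj}+R_{iljk}=0.$$
Up to sign there is one such condition for each set of four distinct
indices. We extend $R$ complex bilinearly and put
$$K_R(\omega):=R(\omega,\overline\omega)\qquad\mbox{for }
\omega=\sum_{i<j}\omega_{ij}\,e_i\wedge e_j\in\Lambda^2\C^n,$$
with the convention $\omega_{ji}=-\omega_{ij}$. This number is real, and
$K_R(\overline\omega)=K_R(\omega)$. The dot product on $\C^n$ is also taken
to be bilinear. We call $\omega$ \textit{isotropic} if
$\omega=v\wedge v'\neq0$ with $v\cdot v=v\cdot v'=v'\cdot v'=0$. A curvature
operator has \textit{nonnegative isotropic curvature} if $K_R(\omega)\geq0$
for all isotropic $\omega$. Let $\mathcal I_n$ be the cone of these
operators.

\begin{theorem}\label{pic}
The cone $\mathcal I_n$ is a shadow if and only if $n=4$.
\end{theorem}

The case $n=4$ is classical; see \cite{mm}. Here
$\Lambda^2\R^4=\Lambda_+\oplus\Lambda_-$, and the isotropic elements are the
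nonzero multiples of $a+ib$, with an orthonormal pair $a,b$ in one of the
two summands. Let $R_\pm$ be the restriction of $R$ to that summand, and
complete $a,b$ to an orthonormal basis $a,b,c$ of it. Then
$K_R(a+ib)=\tr R_\pm-R(c,c)$. So $\mathcal I_4$ is the spectrahedron defined
by $(\tr R_\pm)I-R_\pm\succeq0$.

For $n\geq5$ we will find a torus of isotropic elements on which
$\mathcal I_n$ induces every strictly positive element of $\mathcal T$. We
first work in dimension five. Let $Z$ be the set of isotropic
$\omega\in\Lambda^2\C^5$ with $\omega_{12}=0$. Such an $\omega$ is
determined by the matrix
$$X(\omega):=\begin{pmatrix}
\omega_{13}&\omega_{14}&\omega_{15}\\
\omega_{23}&\omega_{24}&\omega_{25}\\
\omega_{45}&\omega_{53}&\omega_{34}\end{pmatrix}.$$

\begin{lemma}\label{param}
The matrices $X(\omega)$ with $\omega\in Z$ are precisely the matrices
$\eta w^T$ with $\eta,w\in\C^3\setminus\{0\}$ such that
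$\eta_1^2+\eta_2^2=\eta_3^2$ and $w\cdot w=0$.
\end{lemma}

\begin{proof}
Write $\C^5=\C^2\oplus\C^3$ and let $\omega\in Z$. Since $\omega_{12}=0$,
the plane of $\omega$ does not project injectively to $\C^2$. So
$\omega=(\eta_1,\eta_2,\zeta)\wedge(0,0,w)$ with $\zeta,w\in\C^3$ and
$w\neq0$. Isotropy means that
$$w\cdot w=\zeta\cdot w=0,\qquad\eta_1^2+\eta_2^2+\zeta\cdot\zeta=0.$$
The rows of $X(\omega)$ are $\eta_1w$, $\eta_2w$ and $\zeta\times w$. From
$(\zeta\times w)\times w=0$ we get $\zeta\times w=\eta_3w$ for some
$\eta_3\in\C$. Then
$$\eta_3^2w=\zeta\times(\zeta\times w)=-(\zeta\cdot\zeta)w,$$
and so $\eta_3^2=\eta_1^2+\eta_2^2$. We have $\eta\neq0$ because
$\omega\neq0$.

Conversely, let $\eta$ and $w=a+ib$ be given. The real vectors $a,b$ are
orthogonal and of equal length. The unit vector $\nu=(a\times b)/\|a\|^2$
satisfies $\nu\cdot w=0$ and $\nu\times w=-iw$. So $\zeta=i\eta_3\nu$
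fulfills all the equations above.
\end{proof}

\begin{lemma}\label{bianchi}
Let $R$ be a real symmetric bilinear form on $\Lambda^2\R^5$ with
\begin{equation}\label{two}
R_{\alpha345}+R_{\alpha453}+R_{\alpha534}=0\quad\mbox{for }\alpha=1,2.
\end{equation}
Then there is a curvature operator $R'$ with $K_{R'}=K_R$ on $Z$.
\end{lemma}

\begin{proof}
The other three Bianchi identities belong to the sets $\{1,2,k,l\}$ with
$3\leq k<l\leq5$. The coefficient $R_{12kl}=R_{kl12}$ occurs only in the
identity for that set, so we can change it to make that identity hold. This
does not affect $K_R$ where $\omega_{12}=0$.
\end{proof}

For $v\in\C^3$ put $v_\pm=v_1\pm iv_2$. The equations in Lemma \ref{param}
then read $\eta_+\eta_-=\eta_3^2$ and $w_+w_-=-w_3^2$. For real
$\varphi,\psi$ we define $\eta(\varphi)$ and $w(\psi)$ by
$$(\eta_+,\eta_3,\eta_-)=\left(\tfrac12e^{i\varphi},1,2e^{-i\varphi}\right),
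\qquad
(w_+,w_3,w_-)=\left(\tfrac12e^{i\psi},1,-2e^{-i\psi}\right).$$
Let $\omega(\varphi,\psi)$ be the element of $Z$ with matrix
$\eta(\varphi)w(\psi)^T$. Its coordinates have frequencies of absolute value
at most $1$ in each angle. So
$$\rho(R)(\varphi,\psi):=K_R(\omega(\varphi,\psi))$$
defines a linear map $\rho$ with values in $\mathcal T$.

\begin{lemma}\label{onto}
Every $g\in\mathcal T$ equals $\rho(R)$ for some curvature operator $R$ on
$\R^5$.
\end{lemma}

\begin{proof}
For $v\in\C^3$, each of the five expressions
$$|v_3|^2,\quad\operatorname{Re}(v_1\overline v_3),\quad
\operatorname{Re}(v_2\overline v_3),\quad|v_1|^2-|v_2|^2,\quad
2\operatorname{Re}(v_1\overline v_2)$$
has the form $v^TS\overline v$ with a real symmetric matrix $S$. At
$v=\eta(\varphi)$ their values are
$$1,\quad\tfrac54\cos\varphi,\quad\tfrac54\sin\varphi,\quad
\cos2\varphi,\quad\sin2\varphi,$$
and at $v=w(\psi)$ their values are
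$$1,\quad-\tfrac34\cos\psi,\quad-\tfrac34\sin\psi,\quad
-\cos2\psi,\quad-\sin2\psi.$$
So $\mathcal T$ is spanned by the functions
$g=(\eta^TS\overline\eta)(w^TT\overline w)$, where $\eta=\eta(\varphi)$,
$w=w(\psi)$, and $S,T$ are real and symmetric. It suffices to treat such a
$g$. The matrix $T_0=\diag(1,1,-\frac{17}8)$ has nonzero trace, and
$w^TT_0\overline w=0$ for all $\psi$. Adding a multiple of $T_0$ to $T$, we
can thus assume $\tr T=0$.

Let $R$ be the real symmetric bilinear form with
$$K_R(\omega)=\sum_{\alpha,\beta,k,l=1}^3S_{\alpha\beta}T_{kl}\,
X(\omega)_{\alpha k}\,\overline{X(\omega)_{\beta l}}.$$
Then $\rho(R)=g$. The left hand side of \eqref{two} equals
$S_{\alpha3}\tr T=0$, so Lemma \ref{bianchi} applies.
\end{proof}

\begin{lemma}\label{cut}
There is a curvature operator $Q$ on $\R^5$ such that $K_Q\geq0$ on $Z$, and
every zero of $K_Q$ in $Z$ is a scalar multiple of some
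$\omega(\varphi,\psi)$ or of its complex conjugate.
\end{lemma}

\begin{proof}
Consider the polynomial
$$P:=(p_0q_1-p_1q_0)^2+
\left(p_0q_0+p_1q_1-\tfrac{17}8(p_0q_1+p_1q_0)\right)^2.$$
We write it as
$$P=\sum_{j,k\in\{-1,0,1\}}c_{jk}\,
p_0^{1+j}p_1^{1-j}q_0^{1+k}q_1^{1-k}.$$
It does not change when we swap $p_0,p_1$ and $q_0,q_1$ simultaneously, so
$c_{jk}=c_{-j,-k}$. Put $a_{\pm1}=(1,\pm i,0)^T$ and $a_0=(0,0,1)^T$, and
define linear forms $\lambda_{jk}(\omega):=a_j^TX(\omega)a_k$ on
$\Lambda^2\C^5$. If $\lambda_{jk}=\mu+i\mu'$ with real linear forms
$\mu,\mu'$, then $\lambda_{-j,-k}=\mu-i\mu'$. Hence
$$|\lambda_{jk}(\omega)|^2+|\lambda_{-j,-k}(\omega)|^2
=2|\mu(\omega)|^2+2|\mu'(\omega)|^2.$$
It follows that $\sum_{j,k} c_{jk}|\lambda_{jk}|^2=K_R$ for a real symmetric
bilinear form $R$. The map $\diag(-1,-1,1,1,1)$ changes each $\lambda_{jk}$
at most by a sign, so it preserves $R$. It also changes the sign of the left
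hand side of \eqref{two}. So \eqref{two} holds, and Lemma \ref{bianchi}
gives a curvature operator $Q$ with $K_Q=K_R$ on $Z$.

Let $\omega\in Z$, with $X(\omega)=\eta w^T$ as in Lemma \ref{param}. There
are $u,v\in\C^2\setminus\{0\}$ such that
$$(\eta_+,\eta_3,\eta_-)=(u_0^2,u_0u_1,u_1^2),\qquad
(w_+,w_3,w_-)=(v_0^2,v_0v_1,-v_1^2).$$
Then $K_Q(\omega)$ is the value of $P$ at $p_j=|u_j|^2$ and $q_j=|v_j|^2$.
In particular it is nonnegative. Suppose that it vanishes. The first square
shows that $(q_0,q_1)$ is a positive multiple of $(p_0,p_1)$. The second one
then gives $p_0^2+p_1^2=\frac{17}4p_0p_1$. So $p_1/p_0=q_1/q_0$ equals $4$
or $\frac14$. In the first case $|u_0/u_1|=|v_0/v_1|=\frac12$, and
$\omega/(\eta_3w_3)$ is one of the $\omega(\varphi,\psi)$. Complex
conjugation of $\omega$ swaps $|\eta_+|$ with $|\eta_-|$ and $|w_+|$ with
$|w_-|$. This reduces the second case to the first.
\end{proof}

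\begin{proof}[Proof of Theorem \ref{pic}]
Let $n\geq5$. We regard $Z$ as a subset of $\Lambda^2\C^n$, so that $\rho$
is defined for curvature operators on $\R^n$. Curvature operators on $\R^5$
are extended to $\R^n$ by zero. All members of $\rho(\mathcal I_n)$ are
nonnegative functions. We show that $\rho(\mathcal I_n)$ contains every
strictly positive $g\in\mathcal T$.

Take $R$ with $\rho(R)=g$ from Lemma \ref{onto}, and $Q$ from Lemma
\ref{cut}. The proof of the latter shows $\rho(Q)=0$. The function $K_R$ is
positive at all zeros of $K_Q$ in $Z$. Applying Lemma \ref{compact} to the
elements of norm one in $Z$, we find $\gamma$ with $K_{R+\gamma Q}>0$ on
$Z$. Next define $N$ by
$$K_N(\omega)=|\omega_{12}|^2+\sum_{i<j,\ j>5}|\omega_{ij}|^2.$$
This form is diagonal in the basis $e_i\wedge e_j$, so it is a curvature
operator. The function $K_N$ is nonnegative, and its isotropic zeros are
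exactly the elements of $Z$. Now apply Lemma \ref{compact} to the compact
set of all isotropic elements of norm one. We get
$$R+\gamma Q+\gamma'N\in\mathcal I_n$$
for large $\gamma'$, and $\rho$ maps this operator to $g$.

By Corollary \ref{trig}, the set $\rho(\mathcal I_n)$ is not a shadow. Since
$\rho$ is linear, $\mathcal I_n$ is not a shadow either.
\end{proof}

\begin{thebibliography}{AOPT}

\bibitem[ABP]{abp} A.A. Ahmadi, G. Blekherman, P.A. Parrilo:
\textit{Convex Ternary Quartics Are SOS-Convex}, arXiv:2404.14440.

\bibitem[AOPT]{aopt} A.A. Ahmadi, A. Olshevsky, P.A. Parrilo,
J.N. Tsitsiklis: \textit{NP-Hardness of Deciding Convexity of Quartic
Polynomials and Related Problems}, Math. Program. 137 (2013), 453--476.

\bibitem[AP]{ap} A.A. Ahmadi, P.A. Parrilo: \textit{A Complete
Characterization of the Gap between Convexity and SOS-Convexity}, SIAM J.
Optim. 23 (2013), 811--833.

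\bibitem[BKM]{bkm} R.G. Bettiol, M. Kummer, R.A.E. Mendes: \textit{Convex
Algebraic Geometry of Curvature Operators}, SIAM J. Appl. Algebra Geom. 5
(2021), 200--228; arXiv:1908.03713.

\bibitem[B]{b} G. Blekherman: \textit{Convex Forms That Are Not Sums of
Squares}, arXiv:0910.0656.

\bibitem[BCR]{bcr} J. Bochnak, M. Coste, M.-F. Roy: \textit{Real Algebraic
Geometry}, Springer, Berlin (1998).

\bibitem[BKT]{bkt} M. Bodirsky, M. Kummer, A. Thom: \textit{Spectrahedral
Shadows and Completely Positive Maps on Real Closed Fields},
arXiv:2206.06312.

\bibitem[BS]{bs} S. Brendle, R. Schoen: \textit{Manifolds with $1/4$-Pinched
Curvature Are Space Forms}, J. Amer. Math. Soc. 22 (2009), 287--307.

\bibitem[E]{e} B. El Khadir: \textit{On Sum of Squares Representation of
Convex Forms and Generalized Cauchy--Schwarz Inequalities}, SIAM J. Appl.
Algebra Geom. 4 (2020), 377--400.

\bibitem[F]{f} H. Fawzi: \textit{The Set of Separable States Has No Finite
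Semidefinite Representation Except in Dimension $3\times2$}, Comm. Math.
Phys. 386 (2021), 1319--1335.

\bibitem[GPT]{gpt} J. Gouveia, P.A. Parrilo, R.R. Thomas: \textit{Lifts of
Convex Sets and Cone Factorizations}, Math. Oper. Res. 38 (2013), 248--264.

\bibitem[HN]{hn} J.W. Helton, J. Nie: \textit{Semidefinite Representation of
Convex Sets}, Math. Program. 122 (2010), 21--64.

\bibitem[MM]{mm} M.J. Micallef, J.D. Moore: \textit{Minimal Two-Spheres and
the Topology of Manifolds with Positive Curvature on Totally Isotropic
Two-Planes}, Ann. of Math. 127 (1988), 199--227.

\bibitem[R]{r} B. Reznick: \textit{On the Absence of Uniform Denominators in
Hilbert's 17th Problem}, Proc. Amer. Math. Soc. 133 (2005), 2829--2834.

\bibitem[S]{s} C. Scheiderer: \textit{Spectrahedral Shadows}, SIAM J. Appl.
Algebra Geom. 2 (2018), 26--44.

\end{thebibliography}
\end{document}
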